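\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width 0.5pt depth 0pt
\vrule height 0.5pt width 6pt depth 0pt}}\nolimits}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\MB}{\mathcal{M}_{\mathcal{B}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
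\numberwithin{equation}{section}

\title{A short derivation of line tension for dislocations in three-dimensional nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Garroni, Marziani and Scala that a frame indifferent elastic energy with quadratic growth, in the presence of dilute dislocations, $\Gamma$-converges to a linear elastic energy plus a line tension. The lower bound comes from one integration by parts against the stress of a straight dislocation, and no cell problem on cylinders is needed. Compactness of the strains in $L^2$ follows from a rigidity estimate in which the curl enters through its Coulomb energy. The hypotheses are slightly weaker than the original ones.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 49J45, 74B20, 74C05.

\section{Introduction}

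When a crystal slips along part of a lattice plane, the edge of the slipped region remains as a line defect, a dislocation. The elastic strain decays like the inverse of the distance from this line. The stored energy therefore carries a logarithm of the lattice spacing $\eps$ and is, to leading order, proportional to the length of the line. This is the line-tension approximation; see \cite{BBS,HL} for the classical theory.

In a semi-discrete model the dislocations in a body $\Om\subset\R^3$ are described by a divergence-free measure $\mu=b\otimes t\,\HH\res\gamma$, whose multiplicity $b$ lies in a lattice. The strain $\beta$ satisfies $\curl\beta=\eps\mu*\varphi_\eps$, with $\varphi_\eps$ a mollifier, and one asks for the limit of
\begin{equation}\label{introenergy}
\frac1{\eps^2|\log\eps|}\int_\Om W(\beta)\,dx .
\end{equation}
Planar versions of this question were treated in \cite{GLP} for linear elasticity and in \cite{SZ,MSZ} for frame indifferent energies. In three dimensions Conti, Garroni and Ortiz \cite{CGO} settled the linear case for dilute dislocations, building on the relaxation theory of \cite{CGMas}. Garroni, Marziani and Scala \cite{GMS} then considered densities $W$ comparable to $\dist^2(\cdot,SO(3))$. They proved that strains with bounded energy approach a constant rotation $Q$ and that \eqref{introenergy} $\Gamma$-converges to
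\[
\int_\Om\frac12\CC\beta:\beta\,dx+\int_\gamma\tilde\Psi_0(Q^Tb,t)\,d\HH ,
\]
where $\beta$ is now curl free and $\tilde\Psi_0$ is the relaxation of the self-energy $\Psi_0$ of a straight dislocation.

The proof in \cite{GMS} is built on a penalised nonlinear cell problem on hollow cylinders. This is compared, by a contradiction argument, with the linear cell problem of \cite{CGO}, and the comparison is made uniform by proving equicontinuity in the parameters. The proof also needs a rigidity estimate for cylinders with a thin hole, a quantitative extension of dilute measures, and the gluing lemmas of \cite{CGO}. The simplest treatment we know of is the later one by Conti, Garroni and Marziani \cite{CGMar}, which is set in the deformed configuration and also covers mixed growth and other regularisations. It too obtains the lower bound from a cell problem, and it takes from \cite{CGO} the asymptotics of the linear cell problem and the solution of the equilibrium equations in $\R^3$.

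Here we prove the theorem of \cite{GMS} without any of these tools. The main point is that the stress of a straight dislocation can be written, in cylindrical coordinates, as
\begin{equation}\label{introsplit}
\frac1r\,\lambda\otimes e_\theta+\curl K,\qquad\text{with $K$ bounded and }\lambda\cdot b=2\Psi_0(b,t).
\end{equation}
Tested against any admissible strain, the first term sees only the circulation, which is prescribed, and the second gives a lower order contribution. A pointwise inequality for $W$ turns this into the sharp lower bound, for all segments and for the bulk term at once. For compactness we bound the distance of $\beta$ from a rotation by a double integral over the dislocation lines, which is estimated directly. For the upper bound we cut off the straight fields in disjoint double cones; the resulting error in the curl is removed by an $L^2$ field independent of $\eps$.

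Several ingredients are borrowed. Stress functions, and the expression of the self-energy as the work of the traction on a cut, are classical \cite{BBS,HL}, and \eqref{introsplit} is a form of them. Lemma \ref{poincare} uses the averaged homotopy operator of \cite{IL}; for related rigidity estimates for incompatible fields see \cite{MSZ,LL,CG}. The passage from balls to domains follows \cite{FJM,CG}, and the combination of rigidity and circulation on an annulus is as in \cite{SZ}. The form of the recovery sequence and the final diagonal argument are those of \cite{CGO,GMS}. Apart from textbook facts we rely only on the rigidity estimate of \cite{FJM} on a ball, a weighted Poincar\'e inequality, and the results on measures concentrated on lines recalled in Theorem \ref{lines}. The latter involve no elasticity and are used in the earlier proofs as well.

\section{The model and the results}

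Let $\Om\subset\R^3$ be a bounded connected open set of class $C^2$, and put
\[
d(x):=\dist(x,\partial\Om),\qquad \Om_\delta:=\{x\in\Om: d(x)>\delta\}.
\]
Curl, divergence and vector products act on the rows of a matrix. Let $\mathcal B\subset\R^3$ be a lattice whose nonzero elements have length at least $1$. For $U$ open, $\MB(U)$ is the set of finite divergence-free measures $\mu=b\otimes t\,\HH\res\gamma$ in $U$, where $\gamma$ is $1$-rectifiable with unit tangent $t$ and $b\colon\gamma\to\mathcal B$. As in \cite{CGMas}, weak$^*$ convergence in $\MB(U)$ is tested with compactly supported functions; Remark \ref{boundary} discusses the mass near $\partial\Om$.

\begin{defin}\label{dilute}
A measure $\mu\in\MB(\Om)$ is \emph{$(h,\alpha)$-dilute} if $\mu=\sum_ib_i\otimes t_i\,\HH\res\gamma_i$ for finitely many closed segments $\gamma_i\subset\bar\Om$ and $b_i\in\mathcal B\setminus\{0\}$, and
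\begin{enumerate}[(a)]
\item every segment has length at least $h$;
\item disjoint segments are at distance at least $\alpha h$;
\item two segments that meet have a common endpoint and form there an angle of at least $\alpha$;
\item a segment either is at distance at least $\alpha h$ from $\partial\Om$, or meets $\partial\Om$ in exactly one point, at an angle of at least $\alpha$ with the tangent plane.
\end{enumerate}
\end{defin}

We fix parameters $h_\eps,\alpha_\eps>0$ and write throughout
\[
L:=|\log\eps|,\qquad \kappa:=\alpha_\eps h_\eps .
\]
We assume that
\begin{equation}\label{scales}
h_\eps\to0,\qquad\alpha_\eps\to0,\qquad \kappa^3L\ge1\quad\text{for small $\eps$}.
\end{equation}
The energy density $W\colon\R^{3\times3}\to[0,\infty)$ is Borel, is of class $C^2$ near $I$, and satisfies, for all $F\in\R^{3\times 3}$ and $R\in SO(3)$,
\begin{equation}\label{growth}
W(RF)=W(F),\qquad c\dist^2(F,SO(3))\le W(F)\le C\dist^2(F,SO(3)).
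\end{equation}
Here and below $c,C$ are positive constants independent of $\eps$. By \eqref{growth}, the tensor $\CC:=D^2W(I)$ satisfies $\CC F:F\ge c|F+F^T|^2$.

Let $\varphi_\eps(x)=\eps^{-3}\varphi(x/\eps)$, with $0\le\varphi\le C\chi_{B_1}$ and $\int\varphi=1$. A pair $(\mu,\beta)$ is \emph{admissible} if $\mu$ is $(h_\eps,\alpha_\eps)$-dilute, $\beta\in L^2(\Om;\R^{3\times3})$, and
\[
\curl\beta=\eps\tilde\mu*\varphi_\eps\quad\text{in }\Om
\]
for some extension $\tilde\mu\in\MB(\R^3)$ of $\mu$. In $\Om_\eps$ the right-hand side does not depend on the extension. We set
\[
\FF_\eps(\mu,\beta):=\frac1{\eps^2L}\int_\Om W(\beta)\,dx
\]
for admissible pairs, and $\FF_\eps:=+\infty$ otherwise.

To describe the limit, let $(r,\theta,z)$ be cylindrical coordinates with axis $t\in S^2$ and positively oriented frame $(e_r,e_\theta,t)$. The self-energy of \cite{CGO,GMS} is
\begin{equation}\label{self}
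\Psi_0(b,t):=\min\Big\{\int_0^{2\pi}\frac12\CC G:G\,d\theta\ :\ G=f(\theta)\otimes e_\theta+g\otimes e_r,\ \int_0^{2\pi}f\,d\theta=b\Big\},
\end{equation}
where $f\in L^2((0,2\pi);\R^3)$ and $g\in\R^3$. For $Q\in SO(3)$ we define the line energy
\[
E_Q(\mu,U):=\int_{\gamma\cap U}\Psi_0(Q^Tb,t)\,d\HH
\]
and, for $b\in\mathcal B$, the $\HH$-elliptic envelope of its density,
\begin{multline*}
\tilde\Psi_0^Q(b,t):=\inf\big\{E_Q(\nu,B_{1/2}):\ \nu\in\MB(B_{1/2}),\\
\supp\big(\nu-b\otimes t\,\HH\res(\R t\cap B_{1/2})\big)\subset\subset B_{1/2}\big\}.
\end{multline*}
This is the quantity written $\tilde\Psi_0(Q^Tb,t)$ in \cite{GMS}; our notation records that the lattice is rotated together with $b$. Let $\tilde E_Q(\mu,U):=\int_{\gamma\cap U}\tilde\Psi^Q_0(b,t)\,d\HH$. The limit functional is
\[
\FF_0(\mu,\beta,Q):=\int_\Om\frac12\CC\beta:\beta\,dx+\tilde E_Q(\mu,\Om),
\]
defined on the set $\mathcal{AS}$ of triples in $\MB(\Om)\times L^2(\Om;\R^{3\times3})\times SO(3)$ with $\curl\beta=0$.

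\begin{defin}\label{conv}
Given $\eps_j\to0$, admissible pairs $(\mu_j,\beta_j)$ \emph{converge} to $(\mu,\beta,Q)\in\mathcal{AS}$ if $\mu_j\weakstar\mu$ and there are rotations $Q_j\to Q$ such that
\begin{equation}\label{convstrain}
\frac{Q_j^T\beta_j-I}{\eps_j\sqrt{|\log\eps_j|}}\,\chi_{\Om_{\eps_j}}\weak\beta\quad\text{in }L^2(\Om;\R^{3\times3}).
\end{equation}
\end{defin}

\begin{teo}[Compactness]\label{compactness}
If $\eps_j\to0$ and $\sup_j\FF_{\eps_j}(\mu_j,\beta_j)<\infty$, then a subsequence of $(\mu_j,\beta_j)$ converges to some $(\mu,\beta,Q)\in\mathcal{AS}$.
\end{teo}

\begin{teo}[$\Gamma$-convergence]\label{gamma}
Let $\eps_j\to0$ and $(\mu,\beta,Q)\in\mathcal{AS}$.
\begin{enumerate}[(i)]
\item (Lower bound). If $(\mu_j,\beta_j)$ converges to $(\mu,\beta,Q)$, then
\[
\FF_0(\mu,\beta,Q)\le\liminf_{j\to\infty}\FF_{\eps_j}(\mu_j,\beta_j).
\]
\item (Upper bound). There are admissible pairs $(\mu_j,\beta_j)$ converging to $(\mu,\beta,Q)$, with $|\mu_j|(\Om)$ bounded, such that
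\[
\limsup_{j\to\infty}\FF_{\eps_j}(\mu_j,\beta_j)\le\FF_0(\mu,\beta,Q).
\]
\end{enumerate}
\end{teo}

These are Theorems 2.3 and 2.6 of \cite{GMS}. There it is assumed in addition that $\Om$ is simply connected, that $W\in C^1$ with $|DW|\le C\dist(\cdot,SO(3))$, and that $\alpha_\eps^4h_\eps^6L>1$, which implies the last condition in \eqref{scales}.

\section{Straight dislocations and linearisation}

\subsection{The Stress of a Straight Dislocation}

All we need about straight dislocations can be read off from \eqref{self}. Parts (i) and (ii) of the next lemma are known \cite[Section 5]{CGO}, and part (iii) is the splitting \eqref{introsplit}.

\begin{lem}\label{straight}
Problem \eqref{self} has a unique minimiser $G$. With $\eta_{b,t}:=G(\theta)/r$, the following hold.
\begin{enumerate}[(i)]
\item $\Psi_0$ is continuous, quadratic in $b$, and $c|b|^2\le\Psi_0(b,t)\le C|b|^2$.
\item $|\eta_{b,t}|\le C|b|/r$ and $\curl\eta_{b,t}=b\otimes t\,\HH\res\R t$ in $\R^3$.
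\item There are $\lambda\in\R^3$ and a smooth $2\pi$-periodic matrix field $K=K(\theta)$, with $|K|\le C|b|$, such that
\[
\CC\eta_{b,t}=\frac1r\,\lambda\otimes e_\theta+\curl K\quad\text{for }r>0,\qquad\lambda\cdot b=2\Psi_0(b,t).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $e_r\cdot(G+G^T)e_r=2g\cdot e_r$ and $t\cdot(G+G^T)e_r=g\cdot t$. So the integral in \eqref{self} controls $|g|^2$, and then also $\|f\|_{L^2}^2$, because $|f\otimes e_\theta+e_\theta\otimes f|\ge|f|$. Hence the minimiser exists, is unique, is linear in $b$, and satisfies $c|b|\le\|f\|_{L^2}+|g|\le C|b|$. This gives (i); continuity in $t$ follows by rotating the frame while keeping $f$ and $g$.

Varying $f$ and $g$ we find that $\CC Ge_\theta$ is a constant vector $\lambda$ and that $p:=\CC Ge_r$ has mean zero. In particular $|\lambda|\le C|b|$. The first condition reads
\[
\CC(f\otimes e_\theta)e_\theta=\lambda-\CC(g\otimes e_r)e_\theta ,
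\]
a uniformly positive definite linear system for $f(\theta)$. Thus $G$ is smooth and periodic, and $|G|\le C|b|$. Writing $f=\frac b{2\pi}+u'$ with $u$ periodic, we get
\[
\eta_{b,t}=\frac{b\otimes e_\theta}{2\pi r}+\nabla\big(u(\theta)+g\log r\big).
\]
The function in brackets is in $W^{1,1}_{\rm loc}(\R^3;\R^3)$, and (ii) follows.

Finally, let $P$ be the periodic primitive of $p$ with $P(0)=0$, let $q:=\CC Gt$, and set $K:=P\otimes t+q\otimes e_\theta$. The formula for the curl in cylindrical coordinates gives
\[
\curl K=\frac1r(p\otimes e_r+q\otimes t)=\CC\eta_{b,t}-\frac1r\lambda\otimes e_\theta .
\]
Moreover $2\Psi_0(b,t)=\int_0^{2\pi}(\lambda\cdot f+p\cdot g)\,d\theta=\lambda\cdot b$.
\end{proof}

\subsection{Linearisation}

The passage from $W$ to $\CC$ is done pointwise.

\begin{lem}\label{taylor}
There is a function $\omega$, with $\omega(\tau)\to0$ as $\tau\to0$, such that for $|A|\le\tau\le1$ and all $F\in\R^{3\times3}$
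\begin{align}
W(I+F)&\ge\CC A:F-\tfrac12\CC A:A-\omega(\tau)|F|^2,\label{below}\\
W(I+A+F)&\le\tfrac12\CC A:A+\omega(\tau)|A|^2+C|F|(|A|+|F|).\label{above}
\end{align}
\end{lem}

\begin{proof}
If $|F|\le\sqrt\tau$, then \eqref{below} follows from Taylor's formula and $\CC(F-A):(F-A)\ge0$. Otherwise it follows from $W\ge0$ and $\CC A:F\le C\sqrt\tau|F|^2$. If $|F|\le|A|$, then \eqref{above} follows from Taylor's formula. Otherwise $W(I+A+F)\le C|F|^2$ by \eqref{growth}.
\end{proof}

\section{A uniform estimate of the strain}

\subsection{Rigidity}

The Coulomb energy of an integrable field $m$ on a set $U$ is
\[
D(m,U):=\int_U\int_U\frac{|m(x)|\,|m(y)|}{|x-y|}\,dx\,dy .
\]

\begin{lem}\label{poincare}
Let $B$ be a ball and let $m\in L^1(B;\R^{3\times3})$ satisfy $\Div m=0$ and $D(m,B)<\infty$. Then $m=\curl v$ in $B$ for some $v$ with $\|v\|^2_{L^2(B)}\le CD(m,B)$, where $C$ is an absolute constant.
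\end{lem}

\begin{proof}
By scaling let $B=B_1$. If $m$ is smooth and $a\in B$, the Poincar\'e lemma says that
\[
v_a(x):=\int_0^1\tau\,m(a+\tau(x-a))\times(x-a)\,d\tau
\]
has curl $m$. Let $v$ be the average of $v_a$ over $a\in B$. Substitute $y=a+\tau(x-a)$, so that $dy=(1-\tau)^3da$ and $|x-y|\le2(1-\tau)$. This gives
\[
|v(x)|\le C\int_B|m(y)|\int_0^{1-|x-y|/2}\frac{d\tau}{(1-\tau)^3}\,dy\le C\int_B\frac{|m(y)|}{|x-y|^2}\,dy .
\]
Since $\int_{\R^3}|x-y|^{-2}|x-y'|^{-2}dx=C|y-y'|^{-1}$, the squared $L^2(\R^3)$ norm of the last integral is a constant multiple of $D(m,B)$. This norm does not increase under mollification of $m$. The general case therefore follows by mollifying, working on smaller concentric balls, and taking a weak limit.
\end{proof}

We recall two inequalities. By \cite[Theorem 3.1]{FJM}, for every ball $B$ and $u\in W^{1,2}(B;\R^3)$,
\begin{equation}\label{fjm}
\min_{Q\in SO(3)}\int_B|\nabla u-Q|^2dx\le C\int_B\dist^2(\nabla u,SO(3))\,dx,
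\end{equation}
with an absolute constant. By \cite{BS}, if $U$ is a bounded connected Lipschitz open set and $d_U:=\dist(\cdot,\partial U)$, then for bounded smooth $V$
\begin{equation}\label{weighted}
\min_{M\text{ constant}}\int_U|V-M|^2dx\le C_U\int_Ud_U^2|\nabla V|^2dx .
\end{equation}
A change of variables shows that $C_U$ is invariant under similarities and changes by a bounded factor under bi-Lipschitz maps. In particular $C_{\Om_\eps}$ stays bounded as $\eps\to0$. Indeed, for a small fixed $d_0$, the maps $x\mapsto x+\eps(1-d(x)/d_0)_+\nabla d(x)$ from $\Om$ onto $\Om_\eps$ are uniformly bi-Lipschitz.

\begin{lem}[Rigidity]\label{rigidity}
Let $U$ be as in \eqref{weighted} and let $\beta\in L^2(U;\R^{3\times3})$ have bounded curl $m$. Then
\begin{multline*}
\min_{Q\in SO(3)}\int_U|\beta-Q|^2dx\le C\int_U\dist^2(\beta,SO(3))\,dx\\
+C\int_U\int_{\{|y-x|<d_U(x)\}}\frac{|m(x)|\,|m(y)|}{|x-y|}\,dy\,dx,
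\end{multline*}
where $C$ depends only on an upper bound for $C_U$.
\end{lem}

\begin{proof}
Call $J$ the sum of the two integrals on the right. Take a Whitney covering of $U$ by balls $B^k=B_{r_k}(x_k)$, $r_k=d_U(x_k)/4$, with bounded overlap, and a subordinate smooth partition of unity $\phi_k$ with $|\nabla\phi_k|\le C/r_k$. On $B^k$, subtracting from $\beta$ the field of Lemma \ref{poincare} leaves a gradient. So \eqref{fjm} gives rotations $Q_k$ with
\[
\sum_k\int_{B^k}|\beta-Q_k|^2dx\le C\sum_k\Big(\int_{B^k}\dist^2(\beta,SO(3))\,dx+D(m,B^k)\Big)\le CJ,
\]
where we used that $|x-y|<d_U(x)$ for $x,y\in B^k$. The field $V:=\sum_k\phi_kQ_k$ satisfies
\[
V-\beta=\sum_k\phi_k(Q_k-\beta),\qquad\nabla V=\sum_k(Q_k-\beta)\otimes\nabla\phi_k ,
\]
whence $\int_U(|V-\beta|^2+d_U^2|\nabla V|^2)\,dx\le CJ$. By \eqref{weighted} there is a matrix $M$ with $\int_U|\beta-M|^2dx\le CJ$. A rotation $Q$ closest to $M$ satisfies $|M-Q|\le|M-\beta|+\dist(\beta,SO(3))$ pointwise, and the claim follows.
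\end{proof}

Note that $U$ need not be simply connected. We shall apply the lemma both to rings around a dislocation and to $\Om_\eps$.

\subsection{Dilute Dislocations}

Let $\eps$ be small, let $(\mu,\beta)$ be admissible, and let $\gamma=\bigcup_i\gamma_i$. For $x\in\gamma_i$ we denote by $s(x)$ the distance from $x$ to the nearer endpoint of $\gamma_i$, and we put
\[
\rho(x):=\dist\Big(x,\ \partial\Om\cup\bigcup_{k\ne i}\gamma_k\Big).
\]
If $k\ne i$, then $\dist(x,\gamma_k)$ is at least $\kappa$ in case (b) of Definition \ref{dilute}, and at least $s(x)\sin\alpha_\eps$ in case (c). Therefore
\begin{equation}\label{separation}
\dist(x,\gamma_k)\ge c\kappa s(x),\qquad\min\{d(x),c\kappa s(x)\}\le\rho(x)\le d(x).
\end{equation}
Since $\Div\mu=0$, the function $\rho$ vanishes at the endpoints of $\gamma_i$. So in $B_{\rho(x)}(x)$ the measure $\mu$ coincides with an infinite straight dislocation. Use cylindrical coordinates around $\gamma_i$. By Stokes' theorem, in $B_{\rho(x)-\eps}(x)\cap\{r>\eps\}$ we have
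\begin{equation}\label{circulation}
\curl\beta=0,\qquad\int_0^{2\pi}\beta e_\theta\,r\,d\theta=\eps b_i\quad\text{for a.e. }(r,z).
\end{equation}

\begin{prop}\label{apriori}
If $\FF_\eps(\mu,\beta)\le M$ and $\eps$ is small, then
\begin{gather}
\sum_i|b_i|^2\le\frac C\kappa,\qquad\int_\gamma|b|^2\log\Big(2+\frac d\eps\Big)\,d\HH\le CL,\label{mass}\\
\min_{Q\in SO(3)}\int_{\Om_\eps}|\beta-Q|^2dx\le C\eps^2L,\label{L2}
\end{gather}
where $C$ depends only on $M$, $\Om$, $W$ and $\varphi$.
\end{prop}

\begin{proof}
\textit{Step 1: Energy of rings.} For $x\in\gamma_i$ and $\eps<R<\rho(x)/6$ consider the ring $T(x,R):=\{R<r<2R,\ |z|<R\}$, in coordinates centred at $x$ with axis $t_i$. All these rings are similar, and constant matrices have no circulation. Hence \eqref{circulation}, the Cauchy--Schwarz inequality on circles and Lemma \ref{rigidity} give
\[
\eps^2|b_i|^2R\le C\min_{Q\in SO(3)}\int_{T(x,R)}|\beta-Q|^2dy\le C\int_{T(x,R)}W(\beta)\,dy .
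\]
We integrate this with respect to $R^{-2}dR\,d\HH(x)$. If $y\in T(x,R)$, then $|y-x|<\rho(x)/2$, so $\gamma_i$ is the unique segment nearest to $y$. Moreover $r(y)/2<R<r(y)$, and for each $R$ the point $x$ lies in an interval of length $2R$. Thus every $y$ is counted with weight at most $2\log2$, and
\begin{equation}\label{rings}
\int_\gamma|b|^2\log_+\frac\rho{6\eps}\,d\HH\le\frac C{\eps^2}\int_\Om W(\beta)\,dy\le CL .
\end{equation}

\noindent\textit{Step 2: Proof of \eqref{mass}.} If $\gamma_i\subset\bar\Om$ meets $\partial\Om$, it does so transversally, hence at an endpoint, which we call $p$. Otherwise let $p$ be either endpoint. Consider the points $x\in\gamma_i$ with $\kappa\le|x-p|\le2\kappa$. They satisfy $s(x)\ge\kappa$, since $4\kappa\le h_\eps$. They also satisfy $d(x)\ge\kappa^2$. This is clear from (d) if $p\notin\partial\Om$. If $p\in\partial\Om$, it follows from the Taylor estimate $d(x)\ge\kappa\sin\alpha_\eps-C\kappa^2$, because $\alpha_\eps/\kappa\to\infty$.

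By \eqref{separation} we have $\rho\ge c\kappa^2$ at these points, so $\log(\rho/6\eps)\ge L/2$ by \eqref{scales}. They fill a length $\kappa$ of each segment, and the first bound in \eqref{mass} follows from \eqref{rings}. Next, \eqref{separation} gives $1\le d/\rho\le C/(\kappa s)$, and therefore
\[
\log\Big(2+\frac d\eps\Big)\le\log_+\frac\rho{6\eps}+\log\frac C{\kappa s}.
\]
The last term has integral at most $C|\log\kappa|$ on each segment. Since $\kappa^{-1}|\log\kappa|\le L$, the second bound follows from the first one and \eqref{rings}.

\smallskip
\noindent\textit{Step 3: Proof of \eqref{L2}.} In $\Om_\eps$ we have $|\curl\beta|\le\eps|\mu|*\varphi_\eps$. Averaging $|x-y|^{-1}$ over balls of radius $\eps$ in both variables gives at most $C(|x-y|+\eps)^{-1}$. So the double integral in Lemma \ref{rigidity}, for $U=\Om_\eps$, is at most $C\eps^2$ times
\[
\int_\gamma\int_{\gamma\cap\{|y-x|\le d(x)+3\eps\}}\frac{|b(x)|\,|b(y)|}{|x-y|+\eps}\,d\HH(y)\,d\HH(x).
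\]
Pairs $x,y$ on the same segment contribute at most $2\int_\gamma|b|^2\log(4+d/\eps)\,d\HH\le CL$. For pairs on different segments \eqref{separation} gives $|x-y|\ge c\kappa\sqrt{s(x)s(y)}$. As $\int_{\gamma_i}s^{-1/2}d\HH\le C$ and $|b_i|\le|b_i|^2$, these contribute at most
\[
\frac C\kappa\Big(\sum_i|b_i|\Big)^2\le\frac C{\kappa^3}\le CL .
\]
Lemma \ref{rigidity} and \eqref{growth} now give \eqref{L2}.
\end{proof}

\section{Proof of compactness and $\Gamma$-convergence}

We first recall what we need about measures concentrated on lines. Statement (a) is the Federer--Fleming theorem \cite[Theorem 27.3]{Si}, applied to the coordinates of $b$ in a basis of $\mathcal B$. Statement (b) is \cite[Theorem 3.1 and Lemma 3.2]{CGMas}. It holds for every finite Borel density that vanishes at $b=0$ and is bounded below by $c|b|$ on $\mathcal B$, hence for ours. Statement (c) is \cite[Lemma 2.3 and Theorem 2.1]{CGMas}. A measure is \emph{polyhedral} if it is carried by finitely many segments with constant multiplicities. After subdivision, these segments meet only at endpoints.

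\begin{teo}\label{lines}
Let $U\subset\R^3$ be a bounded Lipschitz open set.
\begin{enumerate}[(a)]
\item If $\mu_j\in\MB(U)$ and $\limsup_j|\mu_j|(U')\le M$ for all $U'\subset\subset U$, then a subsequence converges weakly$^*$ to an element of $\MB(U)$.
\item For $\mu\in\MB(U)$ the energy $\tilde E_Q(\mu,U)$ is finite, and it is the infimum of $\liminf_jE_Q(\mu_j,U)$ over all sequences $\mu_j\weakstar\mu$ in $\MB(U)$.
\item Every $\mu\in\MB(U)$ has an extension $\tilde\mu\in\MB(\R^3)$ with $|\tilde\mu|(\partial U)=0$. There are polyhedral $P_k\in\MB(\R^3)$ and $C^1$ diffeomorphisms $f_k$ of $\R^3$ such that $f_k-\mathrm{id}\to0$ and $\nabla f_k\to I$ uniformly, and $|P_k-(f_k)_\sharp\tilde\mu|(\R^3)\to0$. Here $(f_k)_\sharp$ is the push-forward of currents.
\end{enumerate}
\end{teo}

Along a sequence $\eps_j$ we omit the index $j$ from $\eps$, $L$, $\kappa$ and from the segments of $\mu_j$.

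\begin{proof}[Proof of Theorem \ref{compactness}]
The logarithm in \eqref{mass} is at least $L/2$ in $\Om_{\sqrt\eps}$, so
\begin{equation}\label{interior}
|\mu_j|(\Om_{\sqrt\eps})\le\int_{\gamma\cap\Om_{\sqrt\eps}}|b|^2d\HH\le C .
\end{equation}
By Theorem \ref{lines}(a), a subsequence of $\mu_j$ converges to some $\mu\in\MB(\Om)$. Let $Q_j$ attain the minimum in \eqref{L2}. The fields in \eqref{convstrain} are then bounded in $L^2$. Along a further subsequence they converge weakly to some $\beta$, and $Q_j\to Q$. In a fixed $\Om_\delta$ their curl is $L^{-1/2}Q_j^T\mu_j*\varphi_\eps$, which tends to zero in $L^1$ by \eqref{interior}. Hence $\curl\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}(i)]
Passing to a subsequence, we may assume that the energies are bounded, so that Proposition \ref{apriori} applies. Put $Y:=(Q_j^T\beta_j-I)/\eps$. By \eqref{convstrain}, $\|Y\|_{L^2(\Om_\eps)}\le C\sqrt L$.

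\smallskip
\noindent\textit{Step 1: The test field.} Define a cut-off along $\gamma$ and a radial cut-off by
\[
w:=\min\{1,(L\rho-3)_+\},\qquad\psi(r):=\min\Big\{1,\ \log_+\frac r{\eps L},\ \log_+\frac1{Lr}\Big\}.
\]
Then $w$ is $L$-Lipschitz on each segment and vanishes near its endpoints, $\psi$ is supported in $[\eps L,1/L]$, and
\[
\int_0^\infty|\psi'|^2r\,dr=2,\qquad\Lambda:=\int_0^\infty\psi\,\frac{dr}r=L-2\log L-1 .
\]
In cylindrical coordinates around $\gamma_i$ we regard $w$ as a function of $z$, extended by zero, and set $U_i:=\{w(z)>0,\ r<1/L\}$. Points of $U_i$ are within $1/L$ of $\gamma_i$, and farther than $2/L$ from $\partial\Om$ and from the other segments. So the $U_i$ are disjoint and compactly contained in $\Om_\eps$, and \eqref{circulation} holds in $U_i\cap\{r>\eps\}$.

Let $\eta_i,\lambda_i,K_i$ be given by Lemma \ref{straight} for $(Q_j^Tb_i,t_i)$, translated to the axis of $\gamma_i$. Define $H:=w\psi\eta_i$ in $U_i$ and $H:=0$ outside $\bigcup_iU_i$, and put
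\[
S:=\int_\gamma w\,\Psi_0(Q_j^Tb,t)\,d\HH .
\]
Since $(w\psi)^2\le w\psi$, the definition of $\Psi_0$ gives
\begin{equation}\label{HH}
\int\frac12\CC H:H\,dx\le\Lambda S .
\end{equation}

\noindent\textit{Step 2: Integration by parts.} By Lemma \ref{straight}(iii), in $U_i$ we have
\[
\CC H=\frac{w\psi}r\,\lambda_i\otimes e_\theta+\curl(w\psi K_i)-\nabla(w\psi)\times K_i .
\]
We integrate the three terms against $Y$. By \eqref{circulation} the circulation of $Y$ is $Q_j^Tb_i$, so the first term gives $2\Lambda\Psi_0(Q_j^Tb_i,t_i)\int_{\gamma_i}w\,d\HH$. The second gives zero, because $w\psi K_i$ is Lipschitz and $\curl Y=0$ near its support. The third has squared $L^2$ norm at most $C|b_i|^2\int_{U_i}(|\psi'|^2+L^2)\,dx\le C|b_i|^2$. Summing over $i$ and using \eqref{mass} and \eqref{scales}, we obtain
\begin{equation}\label{HY}
\int\CC H:Y\,dx\ge2\Lambda S-C\sqrt{L/\kappa}=2\Lambda S-o(L).
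\end{equation}

\noindent\textit{Step 3: Linearisation.} Let $\zeta_j:=\beta$ at the points of $\Om_\eps\setminus\bigcup_iU_i$ where $|\beta|\le L$, and $\zeta_j:=0$ elsewhere. By \eqref{mass} there are at most $C/\kappa$ segments, so $|\bigcup_iU_i|\le C/(\kappa L^2)\to0$ and $\zeta_j\to\beta$ in $L^2(\Om)$. The field $A:=\eps(H+\sqrt L\zeta_j)$ satisfies
\[
\|A\|_\infty\le\frac CL\max_i|b_i|+\eps L^{3/2}\to0 .
\]
We have $W(\beta_j)=W(I+\eps Y)$. Apply \eqref{below} with $F=\eps Y$ and integrate over $\Om_\eps$. At every point either $H$ or $\zeta_j$ vanishes, so
\begin{align*}
\FF_\eps(\mu_j,\beta_j)&\ge\frac1L\int\Big(\CC H:Y-\frac12\CC H:H\Big)dx\\
&\qquad+\int\Big(\CC\zeta_j:\frac Y{\sqrt L}-\frac12\CC\zeta_j:\zeta_j\Big)dx-o(1)\\
&\ge\frac\Lambda LS+\int_\Om\frac12\CC\beta:\beta\,dx-o(1),
\end{align*}
by \eqref{HH}, \eqref{HY} and \eqref{convstrain}.

\smallskip
\noindent\textit{Step 4: Conclusion.} Fix a small $\delta>0$. By \eqref{separation}, for large $j$ we have $w=1$ on $\gamma\cap\Om_\delta$, except where $s\le C/(\kappa L)$. Lemma \ref{straight}(i), \eqref{mass} and \eqref{interior} then give
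\[
S\ge E_{Q_j}(\mu_j,\Om_\delta)-\frac C{\kappa^2L}\ge E_Q(\mu_j,\Om_\delta)-C|Q_j-Q|-C\kappa .
\]
Thus $\liminf_jS\ge\tilde E_Q(\mu,\Om_\delta)$ by Theorem \ref{lines}(b). Since $\Lambda/L\to1$, it remains to let $\delta\to0$.
\end{proof}

For the upper bound we first treat a fixed polyhedral measure and then approximate.

\begin{prop}\label{recovery}
Let $\nu\in\MB(\R^3)$ be polyhedral, let $Q\in SO(3)$, and let $\beta\in L^2(\Om;\R^{3\times3})$ be curl free. There are fields $\xi_\eps\to0$ in $L^1(\Om;\R^{3\times3})$ such that
\[
\beta_\eps:=Q\big(I+\eps\sqrt L(\beta+\xi_\eps)\big)
\]
satisfies $\curl\beta_\eps=\eps\nu*\varphi_\eps$ in $\Om$, and
\begin{gather}
\limsup_{\eps\to0}\|\xi_\eps\|_{L^2(\Om)}^2\le C_0E_Q(\nu,\bar\Om),\label{xiL2}\\
\limsup_{\eps\to0}\frac1{\eps^2L}\int_\Om W(\beta_\eps)\,dx\le\int_\Om\frac12\CC\beta:\beta\,dx+E_Q(\nu,\bar\Om).\label{polyup}
\end{gather}
The constant $C_0$ depends only on $\CC$.
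\end{prop}

\begin{proof}
Write $\nu=\sum_ib_i\otimes t_i\,\HH\res\gamma_i$. In this proof $C$ may depend on $\nu$.

\smallskip
\noindent\textit{Step 1: Construction.} Use cylindrical coordinates around $\gamma_i$, and let $s=s(z)$ be again the distance along $\gamma_i$ to the nearer endpoint. Fix $a>0$ so small that the double cones $Z_i:=\{r<as(z)\}$ over the segments are disjoint. Let $\eta_i$ be $\eta_{Q^Tb_i,t_i}$, translated to the axis of $\gamma_i$, and set
\[
\Theta:=\Big(1-\frac r{as}\Big)\eta_i\quad\text{in }Z_i,\qquad\Theta:=0\quad\text{outside }\bigcup_iZ_i .
\]
Away from the vertices the cut-off is locally Lipschitz, and the product rule gives
\[
\curl\Theta=Q^T\nu+m,\qquad|m|\le\frac C{rs}\ \text{ in }Z_i,\qquad m=0\ \text{ elsewhere}.
\]
The identity also holds across a vertex $p$, since $\delta^{-1}\int_{B_\delta(p)}|\Theta|\,dx\to0$ as $\delta\to0$. It follows that $\Div m=0$. Moreover
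\[
\int_{Z_i}|m|^{6/5}dx\le C\int_{\gamma_i}s^{-2/5}d\HH<\infty ,
\]
so $D(m,\R^3)\le C\|m\|_{L^{6/5}}^2<\infty$ by the Hardy--Littlewood--Sobolev inequality. Lemma \ref{poincare} gives $v\in L^2$ with $\curl v=m$ in an open ball containing $\bar\Om$. We set
\[
\xi_\eps:=L^{-1/2}(\Theta-v)*\varphi_\eps .
\]
Then $\beta_\eps$ has the required curl and $\xi_\eps\to0$ in $L^1(\Om)$.

\smallskip
\noindent\textit{Step 2: The quadratic energy.} Let $\Theta_\eps$ be $\Theta$ with the part $\{r\le\eps L\}$ of each cone removed, and let $H:=\Theta_\eps*\varphi_\eps$. The part of $\Theta$ in $\{\eps<r\le\eps L\}$ has squared $L^2$ norm at most $C\log L$. The part in $\{r\le\eps\}$ has $L^1$ norm at most $C\eps$, and its mollification is bounded by $C/\eps$, hence bounded in $L^2$. Therefore
\begin{equation}\label{xiH}
\|\xi_\eps-L^{-1/2}H\|_{L^2(\Om)}\to0,\qquad\eps\|H\|_\infty\le C/L .
\end{equation}
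Fix $\delta\in(0,1)$. By Jensen's inequality, and treating $r<\delta$ and $r\ge\delta$ separately, for $\eps<\delta$ small
\[
\int_\Om\frac12\CC H:H\,dx\le\int_{\Om+B_\eps}\frac12\CC\Theta_\eps:\Theta_\eps\,dx\le L\,E_Q(\nu,\Om+B_{2\delta})+\frac C{\delta^2} .
\]
Since $r^2|\eta_{b,t}|^2$ is bounded by a multiple of $\Psi_0(b,t)$, the same computation applies to $\int_\Om|H|^2dx$, with a factor $C_0$ on the right. Letting $\eps\to0$ and then $\delta\to0$, we obtain \eqref{xiL2} and
\begin{equation}\label{xienergy}
\limsup_{\eps\to0}\int_\Om\frac12\CC\xi_\eps:\xi_\eps\,dx\le E_Q(\nu,\bar\Om).
\end{equation}
In particular $\xi_\eps\weak0$ in $L^2(\Om)$.

\smallskip
\noindent\textit{Step 3: The nonlinear energy.} Write $Q^T\beta_\eps=I+A+F$ with $A:=\eps(H+\sqrt L\,\beta\chi_{\{|\beta|\le L\}})$. By \eqref{xiH} we have $\|A\|_\infty\to0$, $\|A\|_{L^2}=O(\eps\sqrt L)$ and $\|F\|_{L^2}=o(\eps\sqrt L)$. Hence \eqref{above} gives
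\[
\frac1{\eps^2L}\int_\Om W(\beta_\eps)\,dx\le\int_\Om\frac12\CC(\beta+\xi_\eps):(\beta+\xi_\eps)\,dx+o(1).
\]
The mixed term tends to zero, and \eqref{polyup} follows from \eqref{xienergy}.
\end{proof}

The next lemma is a variant of \cite[Lemma 6.4]{CGO}. We include its deduction from Theorem \ref{lines}.

\begin{lem}\label{polyhedral}
For $\mu\in\MB(\Om)$ and $Q\in SO(3)$ there are polyhedral $\nu_k\in\MB(\R^3)$ such that
\[
\nu_k\res\Om\weakstar\mu,\qquad\limsup_{k\to\infty}E_Q(\nu_k,\bar\Om)\le\tilde E_Q(\mu,\Om),
\]
and each $\nu_k\res\Om$ is $(h,\alpha)$-dilute for all sufficiently small $h$ and $\alpha$.
\end{lem}

\begin{proof}
The energy controls the mass, and weak$^*$ convergence is metrisable on bounded sets. So by Theorem \ref{lines}(b) and a diagonal argument it suffices to prove the statement with $E_Q(\mu,\Om)$ on the right.

Fix a basis $v_1,v_2,v_3$ of $\mathcal B$. Let $\|b\|$ be the sum of the absolute values of the coordinates of $b$, and let $M:=\max_{n,t}\Psi_0(Q^Tv_n,t)$. Denote by $E'$ the line energy with density $\min\{\Psi_0(Q^Tb,t),M\|b\|\}$. This density is continuous in $t$. It equals $M\|b\|$ for all but finitely many $b\in\mathcal B$, so it is Lipschitz in $b$, and $E'$ is Lipschitz with respect to total variation. The measures of Theorem \ref{lines}(c) thus satisfy $P_k\weakstar\tilde\mu$ and
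\[
\limsup_kE'(P_k,\bar\Om)=\limsup_kE'((f_k)_\sharp\tilde\mu,\bar\Om)\le E'(\tilde\mu,\bar\Om)\le E_Q(\mu,\Om).
\]
The first inequality uses the area formula, Fatou's lemma and the fact that $\bar\Om$ is closed.

We modify $P_k$ twice. First, each segment on which $\Psi_0(Q^Tb,t)>M\|b\|$ is replaced by $\|b\|$ nearby two-segment paths with the same endpoints. These carry multiplicities $\pm v_n$ adding up to $b$, and they overlap neither each other nor the remaining segments. Second, the whole measure is translated slightly so that no vertex lies on $\partial\Om$ and all segments are transversal to $\partial\Om$. Almost every translation does this, by Sard's theorem for the projections of $\partial\Om$ along the segments.

Call the result $\nu_k$. Since $\bar\Om$ is closed, the modifications can be made so small that $E_Q(\nu_k,\bar\Om)\le E'(P_k,\bar\Om)+1/k$ and $\nu_k\weakstar\tilde\mu$. The measure $\nu_k\res\Om$ is carried by finitely many segments that meet each other, and $\partial\Om$, only at endpoints and at positive angles. After bisecting them, Definition \ref{dilute} holds for all small $h$ and $\alpha$.
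\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}(ii)]
Take $\nu_k$ from Lemma \ref{polyhedral}, and let $\xi^k_\eps$, $\beta^k_\eps$ be given by Proposition \ref{recovery} for $\nu_k$. For fixed $k$ and all large $j$ the following hold: the pair $(\nu_k\res\Om,\beta^k_{\eps_j})$ is admissible, $\|\xi^k_{\eps_j}\|_{L^1}\le1/k$, and the bounds \eqref{xiL2} and \eqref{polyup} are satisfied at $\eps=\eps_j$ up to an error $1/k$. Choose $k(j)\to\infty$ so slowly that all this holds with $k=k(j)$ for large $j$, and put
\[
\mu_j:=\nu_{k(j)}\res\Om,\qquad\beta_j:=\beta_{\eps_j}^{k(j)},\qquad Q_j:=Q .
\]
For the finitely many remaining $j$ take $(\mu_j,\beta_j):=(0,Q)$. The fields $\xi^{k(j)}_{\eps_j}$ are bounded in $L^2$ and tend to zero in $L^1$, so \eqref{convstrain} holds. The convergence of $\mu_j$, the bound on their masses and the energy inequality follow from Lemma \ref{polyhedral} and \eqref{polyup}.
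\end{proof}

We close with a comment on the statement of Theorem \ref{compactness}, which is not used in the proofs.

\begin{oss}[Mass near the boundary]\label{boundary}
Suppose that every segment has at least half of its length in $\Om_{\sqrt\eps}$. Then \eqref{interior} bounds $|\mu_j|(\Om)$, and the convergence of $\mu_j$ holds against all of $C_0(\Om)$. This covers the situation in \cite[Section 5]{GMS}, where the cylinders of radius $\kappa^3$ around the slightly shortened segments are treated as subsets of $\Om$.

Condition (d) by itself allows a segment to graze $\partial\Om$, and then the total mass need not be bounded. To see this, choose $\eps_j\to0$ so that the numbers $\ell_j:=\sqrt{\alpha_{\eps_j}}$ are small and $\ell_{j+1}\le\ell_j/3$. Take $g_0\in C_c^\infty((0,2)\times(-1,1))$ with $g_0(\cdot,0)\le0$ on $(0,1)$, $g_0(1,0)=0$ and $\partial_1g_0(1,0)=2$. Let $\Om$ coincide in $B_3$ with the region above the graph of the $C^2$ function
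\[
g(x_1,x_2):=\sum_j\ell_j^3\,g_0\Big(\frac{|x_1|-1}{\ell_j},\frac{x_2}{\ell_j}-2\Big).
\]
For small $\tau>0$, the chord of $\Om$ through $(0,2\ell_j,\tau)$ in the direction $e_1$ has length at least $2$ and meets $\partial\Om$ at angles close to $2\alpha_{\eps_j}$. Bisected, it carries a dilute measure $\mu_j$, with any multiplicity $b_j$. Extend $\mu_j$ by closing the chord with the curve of $\partial\Om$ beneath it. As $\tau\to0$ the parts over $|x_1|\le1$ cancel, leaving two loops of length $O(\ell_j)$. So $D(\tilde\mu_j*\varphi_\eps,\R^3)\le C|b_j|^2\ell_jL$ for $\tau$ small enough, and Lemma \ref{poincare} gives an admissible $\beta_j=I+\eps v$ with $\FF_{\eps_j}(\mu_j,\beta_j)\le C|b_j|^2\ell_j$. For $|b_j|$ of order $\ell_j^{-1/2}$ the energies are bounded, while $|\mu_j|(\Om)\to\infty$. In a general $C^2$ domain, Theorem \ref{compactness} therefore cannot be strengthened to convergence against $C_0(\Om)$.
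\end{oss}

\end{document}
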